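# Gaussian Traces, Resonances and Ergodicity of the Form Factor in All Circular β Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the traces $t_n$ and the form factor $|t_n|^2$ of the circular $\beta$ ensemble of dimension $N$, for every $\beta>0$ and with no restriction on the time $n$. Normalized traces at distinct times become independent complex Gaussians as $N\to\infty$, with one exception. If $\beta>4l^2$ and $n-lN$ stays bounded, the limit is a Fourier coefficient of imaginary multiplicative chaos and is not Gaussian. The symplectic value $\beta=4$ is thus the last one at which all traces are Gaussian. The form factor is nevertheless ergodic for every $\beta$: normalized to its ensemble mean and averaged over any growing set of times, it tends to one.

## I. Introduction

This paper asks how far the form factor of a single random spectrum deviates from its ensemble mean, and whether a time average removes the deviation. The eigenvalues $z_j=e^{i\theta_j}$, $1\le j\le N$, have joint density proportional to $\prod_{j<k}|z_j-z_k|^\beta$. The values $\beta=1,2,4$ give the orthogonal, unitary and symplectic ensembles (COE, CUE, CSE). We put
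$$t_n=\sum_j z_j^{-n},\qquad K_N(n)=\mathbb E|t_n|^2,\qquad T_n=t_n/\sqrt{K_N(n)} .$$

Prange [1] stressed that $|t_n|^2$ is not self-averaging. Haake, Sommers and Weber [2] computed its variance for $\beta=1,2,4$. For the CUE they also proved that the average of $|T_n|^2$ over $\Delta n$ consecutive times has variance at most $1/\Delta n$. Duits and Johansson [3] later obtained joint Gaussian limits for arbitrary powers in the CUE.

For general $\beta$, Gaussian behavior is known at times short compared with $N$. It follows from the moment inequalities of Jiang and Matsumoto [4]; see also Webb [5], Lambert [6] and Li [7]. On the scale of the level spacing, Qu and Valkó [8] represented the limiting two-point function, and Assiotis [9] found its leading tail. These results concern the mean form factor. We know of no limit law for general $\beta$ at times of order $N$ or larger.

Our findings hold for every fixed $\beta>0$. They involve the exponents
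$$\gamma_l=4l^2/\beta,\qquad l=0,1,2,\dots$$
We call a sequence of times $n=n(N)\ge1$ *nonresonant* if $|n-lN|\to\infty$ for every $l\geq1$ with $\gamma_l<1$. For $\beta\le4$ every sequence is nonresonant.

**(A) Size.** Fix $\Lambda$, and let $N$ be large and $1\le n\le\Lambda N$. Then every moment of $T_n$ is bounded uniformly. We have $K_N(n)\asymp n$ for $n<N/2$. For $n=lN+q$ with $l\ge1$ and $|q|\le N/2$,
$$K_N(n)\asymp\begin{cases}N^{2-\gamma_l}(1+|q|)^{\gamma_l-1},&\gamma_l<1,\\ N\log\big(2+N/(1+|q|)\big),&\gamma_l=1,\\ N,&\gamma_l>1.\end{cases}$$
If instead $n/N\to\infty$, at any rate, then $K_N(n)/N\to1$.

**(B) Independence.** For nonresonant times $n_1<\dots<n_d$, the vector $(T_{n_1},\dots,T_{n_d})$ converges in law to $d$ independent standard complex Gaussians.

**(C) Resonances.** For fixed $q$ and $l\ge1$ with $\gamma_l<1$, jointly in such pairs,
$$N^{\gamma_l/2-1}\,t_{lN+q}\ \Rightarrow\ \kappa_l\,\omega^l\int_0^{2\pi}:\!e^{ilX(\theta)}\!:\,e^{-iq\theta}\,\frac{d\theta}{2\pi}.$$
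Here $X$ is the Gaussian field with covariance $-\frac4\beta\log|e^{i\theta}-e^{i\theta'}|$, and $\omega$ is an independent uniform phase. The constant $\kappa_l>0$ is given in Section VI. The limit is not Gaussian, so the hypothesis of (B) is sharp.

**(D) Ergodicity.** Let $\langle\cdot\rangle_W$ be the average over a finite set $W$ of positive times. If $N\to\infty$ and $|W|\to\infty$, with no relation between the two and with resonances allowed, then
$$\mathbb E\,\big|\langle|T_n|^2\rangle_W-1\big|\to0 .$$
If $W\subset[1,\Lambda N]$, the variance tends to zero as well. For a fixed number $\Delta n$ of nonresonant times in that range, the variance tends to exactly $1/\Delta n$.

In particular the COE and CSE are ergodic. We obtain no rates of convergence, so for the CUE the finite-$N$ bound of [2] remains sharper.

We use the random recursion of Killip and Nenciu [10] and the phase function of Killip and Stoiciu [11]. Expanding the level density in harmonics of a phase is Haldane's idea [12]. Martingale limit theorems were applied to secular coefficients in [13]. Section VI is an imaginary counterpart of the chaos identities of Chhaibi, Lambert and Najnudel [14, 15]. Gaussian limits for high Fourier coefficients of imaginary chaos, related to our regime $1\ll|q|\ll N$, appear in [16]. The estimates (20) and (21) are finite-$N$ analogues of estimates in [9].

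## II. The Form Factor and the Phase Function

We write $b=\beta/2$, a star for complex conjugation, $\|\cdot\|_p$ for the $L^p$ norm in the ensemble, and $[z^m]$ for a Taylor coefficient. Constants may depend on $\beta$ and on whatever is called fixed.

Let $g_1,g_2,\dots$ be independent standard complex Gaussians, $\mathbb E|g_k|^2=1$, and let $\omega$ be an independent uniform phase. Put
$$\alpha_k=\frac{g_k}{|g_k|}\big(1-e^{-|g_k|^2/bk}\big)^{1/2}.$$
Then $\alpha_k$ is rotation invariant and $|\alpha_k|^2$ has the law $\mathrm{Beta}(1,bk)$. Moreover $|\alpha_k|\le|g_k|/\sqrt{bk}$ and $\|\alpha_k-g_k/\sqrt{bk}\|_2=O(k^{-3/2})$. Define
$$B_1=\omega z,\qquad B_{k+1}=z\,\phi_k(B_k),\qquad \phi_k(w)=\frac{w-\alpha_k^*}{1-\alpha_kw},\qquad \Phi_k=\prod_{j<k}(1-\alpha_jB_j).$$
The function $B_k$ is a Blaschke product of degree $k$. It is measurable with respect to $\mathcal F_k=\sigma(\omega,g_1,\dots,g_{k-1})$.

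We need two known facts. First, the theorem of [10], read through the Schur algorithm, says that
$$\frac{B_N}{1-B_N}=\sum_j\mu_j\frac z{z_j-z},$$
where the $z_j$ form the circular $\beta$ ensemble and $\mu$ is an independent $\mathrm{Dirichlet}(b,\dots,b)$ vector. Second, $-\log\Phi_k=\sum_ns_k(n)z^n$ converges almost surely, locally uniformly in the unit disc. The limits $s_\infty(n)$ are independent circular Gaussians of variance $1/bn$ [14, 7].

By induction $\Phi_k$ and $\Phi_kB_k$ are polynomials of degree at most $k$. Hence $\prod_j(1-z/z_j)=\Phi_N(1-B_N)$, and
$$\frac{t_n}n=s_N(n)+\sum_{l\ge1}\frac{[z^n]B_N^l}l,\qquad \tilde t_n:=\sum_j\mu_jz_j^{-n}=\sum_{l\ge1}[z^n]B_N^l. \tag{1}$$

Put $\Upsilon(w)=-2\,\mathrm{Im}\log(1-w)$ and $X_k(z)=\sum_{j<k}\Upsilon(\alpha_jB_j(z))$. On the circle, $B_k=e^{ik\theta+iY_k(\theta)}$ with $Y_k(\theta)=\arg\omega+X_k(e^{i\theta})$. For integers $l,q$ we define
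$$A_k^l(q)=\int_0^{2\pi}e^{ilY_k(\theta)-iq\theta}\frac{d\theta}{2\pi}=A_k^{-l}(-q)^* .$$
For $l\ge0$ this equals $[z^{lk+q}]B_k^l$. With $Z^0_k=s_k$ and $Z_k^l=A^l_k/l$ for $l\geq1$, equation (1) becomes
$$t_n=n\sum_{l\ge0}Z_N^l(n-lN). \tag{2}$$

The construction has two symmetries. The substitution $\alpha_j\to e^{ij\chi}\alpha_j$ shifts $\theta$, so $Y_k$ is stationary. The substitution $\omega\to e^{i\chi}\omega$, $\alpha_j\to e^{-i\chi}\alpha_j$ multiplies $B_k$ by $e^{i\chi}$ and fixes $\Phi_k$. The terms of (2) are therefore orthogonal, and $\omega$ is independent of the $\Phi_k$.

Now expand $\phi_k(w)^l=\sum_{r\ge0}c_k(l,r)w^r$. A rotation of $\alpha_k$ by $\chi$ multiplies $c_k(l,r)$ by $e^{i(r-l)\chi}$. These coefficients are thus orthogonal for different $r$, and centered for $r\ne l$. They satisfy $\sum_r|c_k|^2=1$ and $\sum_rr|c_k|^2=l$.

For $l|\alpha_k|\le1/4$, Cauchy's estimate on the circles $|w|=(2l|\alpha_k|)^{\pm1}$ gives $|c_k(l,r)|\le C(2l|\alpha_k|)^{|r-l|}$. Up to errors $O(l^3|\alpha_k|^3)$,
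$$c_k(l,l+1)=l\alpha_k,\qquad c_k(l,l-1)=-l\alpha_k^*,\qquad c_k(l,l)=1-l^2|\alpha_k|^2 .$$
For larger $|\alpha_k|$ we use the two sum rules. The stochastic matrix $P_k(l,r)=\mathbb E|c_k(l,r)|^2$ therefore obeys, uniformly in $l$ and for fixed $s$,
$$P_k(l,l\pm1)=\frac{l^2}{bk}+O\Big(\frac{l^4}{k^2}\Big),\qquad\sum_{|r-l|\ge s}P_k(l,r)=O\Big(\frac{l^{2s}}{k^s}\Big). \tag{3}$$

For fixed $l$, the mean $d_k=\mathbb Ec_k(l,l)$ equals $1-\gamma_l/2k+O(k^{-2})$. So the products $D_{k,k'}=d_k\cdots d_{k'-1}$ are $O((k/k')^{\gamma_l/2})$, and they are of exactly this order for large $k$. The recursion for $B_k$ reads
$$A_{k+1}^l(q)=\sum_rc_k(l,r)\,A_k^r\big(q+(l-r)k\big)=:d_kA_k^l(q)+\xi^l_k(q), \tag{4}$$
and $\xi_k^l(q)$ is a martingale difference.

The mean weights $u_k(l,m)=\mathbb E|[z^m]B_k^l|^2$ satisfy $u_{k+1}(l,m+l)=\sum_rP_k(l,r)u_k(r,m)$. Consequently
$$u_k(l,m)=\mathbb P(L_1+\dots+L_k=m), \tag{5}$$
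where $L_k=l$ and each $L_j$ is drawn from $P_j(L_{j+1},\cdot)$.

Finally, $B_k$ preserves the uniform measure on the circle and covers the disc $k$ times. Every $R(w)=\sum_r R_rw^r$ thus satisfies
$$\sum_m\Big(1+\frac mk\Big)\big|[z^m]R(B_k)\big|^2=\sum_r(1+r)|R_r|^2 . \tag{6}$$

## III. Size of the Fluctuations

Our basic estimate says that a moving frequency collects only bounded weight. For fixed integers $r$ and $s\ne0$, and fixed $p\geq1$,
$$\Big\|\sum_{J\le k<2J}|A_k^r(q+sk)|^2\Big\|_p\le\frac{CJ}{J+|q|}. \tag{7}$$
We may take $r\ge0$, and bounded $J$ is covered by (6). For large $J$, (4) gives $|A_k^r(q')|^2\le C\,\mathbb E[|A_{2J}^r(q')|^2\,|\,\mathcal F_k]$. The inequality $\|\sum_k\mathbb E[f_k|\mathcal F_k]\|_p\le p\|\sum_k f_k\|_p$ for $f_k\ge0$ [17] removes the conditioning. The frequencies $q+sk$ are distinct, so (6) with $R=w^r$ yields (7).

Fix $l\ge1$ and iterate (4):
$$A_N^l(q)=D_{1,N}\,\omega^l\delta_{q0}+\sum_{k<N}D_{k+1,N}\,\xi_k^l(q).$$
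Consider first the terms $r=l\pm1$ of $\xi_k^l$. Their coefficients are independent of $\mathcal F_k$ and have norms $O(k^{-1/2})$. By the Burkholder–Rosenthal inequality [17] and (7), a block $J\le k<2J$ contributes at most $C(J/N)^{\gamma_l}/(J+|q|)$ to the squared $L^p$ norm. By (6), the rest of $\xi^l_k$ has squared modulus at most $C(|\alpha_k|^4+k^{-2})k/(k+|q|)$. Burkholder's inequality now gives
$$\|A_N^l(q)\|_p^2\le CV_N^l(q),\qquad V_N^l(q)=\sum_{k\le N}\frac{(k/N)^{\gamma_l}}{k(k+|q|)}\le\frac C{1+|q|}. \tag{8}$$
For $|q|\le N/2$, the order of $N^2V_N^l(q)$ is the one displayed in (A).

The recursion can also be linearized. For fixed $l\ge0$, with $q\ge1$ if $l=0$,
$$Z^l_{k+1}(q)-d_kZ_k^l(q)=\frac{g_kA_k^{l+1}(q-k)-g_k^*A_k^{l-1}(q+k)}{\sqrt{bk}}+e_k,\qquad\sum_{J\le k<2J}\mathbb E|e_k|^2=o(1/J). \tag{9}$$
The $e_k$ are martingale differences, and the bound is uniform in $q$. For $l\ge1$ there are three kinds of error:

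- The terms $|r-l|=1,2$ of (4) leave $O(J^{-2})$, by (7).
- The terms $|r-l|\ge3$ leave $O(J^{-2})$, by (3).
- The term $r=l$ leaves $O(J^{-1})\max_kV_k^l(0)=o(1/J)$.

For $l=0$ the same estimates apply to
$$s_{k+1}(n)-s_k(n)=\sum_{r\ge1}\frac{\alpha_k^r}r[z^n]B_k^r, \tag{10}$$
because $A_k^{-1}(n+k)=0$. In particular $s_k(n)$ is a martingale bounded in $L^2$. Hence $s_N(n)=\mathbb E[s_\infty(n)|\mathcal F_N]$ and $\|s_N(n)\|_p\le Cn^{-1/2}$.

We also need $s_k(n)$ to be small for $k\ll n$. Let $\epsilon=\min(1,b/4)$. We have $\sum_rr^2|c_j(l,r)|^2=l^2(1+|\alpha_j|^2)/(1-|\alpha_j|^2)$, so Hölder's inequality gives
$$\sum_rr^{1+\epsilon}P_j(l,r)\le l^{1+\epsilon}\,\mathbb E(1-|\alpha_j|^2)^{-2\epsilon}\le l^{1+\epsilon}\frac j{j-1/2}.$$
In (5) we therefore have $\|L_j\|_{1+\epsilon}\le Cl(k/j)^{1/2}$. It follows that $\sum_{m\ge n}u_k(l,m)\le C(lk/n)^{1+\epsilon}$, uniformly in $l$.

Insert this bound into the second moment of (10). The terms $r\ge2$ give $O(k^{-2}(k/n)^{1+\epsilon})$. For $r=1$ we sum over blocks, using $u_k(1,n)\le Cu_{2J}(1,n+2J-k)$. The result is
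$$\mathbb E|s_k(n)|^2\le Ck^\epsilon/n^{1+\epsilon}. \tag{11}$$

The high harmonics in (2) are controlled by the weighted trace $\tilde t_n$. The Dirichlet law gives
$$\mathbb E|\tilde t_n|^2=\frac{bK_N(n)+N}{N(bN+1)},\qquad\|\tilde t_n-t_n/N\|_p\le CN^{-1/2}. \tag{12}$$
For the second bound, write the $\mu_j$ as independent Gamma variables divided by their sum, which is independent of $\mu$. Then apply Burkholder's inequality at fixed $z_j$.

The sum $\sum_{l>L}Z_N^l(n-lN)$ is the average, over the rotations $B_N\to e^{i\chi}B_N$, of $\tilde t_n$ times the kernel $\sum_{l>L}e^{-il\chi}/l$. This kernel has $L^1$ norm at most $L^{-1/2}$. For $n\le\Lambda N$ we conclude that
$$\Big\|n\sum_{l>L}Z_N^l(n-lN)\Big\|_p\le CL^{-1/2}\big(\|t_n\|_p+\sqrt n\big). \tag{13}$$
For large fixed $L$ the term $\|t_n\|_p$ can be absorbed in (2). Together with (8), this gives the upper bounds of (A) for $n\le\Lambda N$, with $\|t_n\|_p^2$ in place of $K_N(n)$.

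For the lower bounds, fix $r\geq1$ and let $m/k$ lie in a compact subset of $(0,r)$. Then $u_k(r,m)\ge c/k$ for large $k$. Indeed, consider the paths in (5) that descend from $r$ to $0$ by unit steps at times $c'k\le j_1<\dots<j_r<k$. Each has probability at least $ck^{-r}$. If $c'$ is small, at least $ck^{r-1}$ of them have the required sum $\sum_s(k-j_s)=m$.

By orthogonality any single term of (2) bounds $K_N(n)$ from below. We use three of them.

- For $n\le N/4$, equation (10) gives $\mathbb E|s_N(n)|^2\ge c\sum_{2n\le k<4n}u_k(1,n)/k\ge c/n$. Bounded $n$ is covered by the convergence to $s_\infty(n)$.
- For $N/4\le n\le\Lambda N$, the term $l=\lceil\Lambda\rceil+1$ gives $K_N(n)\ge cN$.
- For $l\geq1$ and $|q|\le N/4$, the term $r=l+1$ of (4) gives $\mathbb E|A_N^l(q)|^2\ge c\sum_k(k/N)^{\gamma_l}k^{-2}\asymp V_N^l(q)$. The sum runs over $\max(2|q|,C)\le k<N$.

This proves (A) for $n\le\Lambda N$.

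## IV. Self-Averaging of Spectral Weights

By (9), the conditional variance of a trace is built from sums
$$S=\sum_{k\in I}A_k^r(q-k)\,A_k^s(q'-k)^*,$$
where $I\subset[J,2J)$ is an interval. We show that for fixed integers $r,s$,
$$\mathbb E|S-\mathbb ES|\to0\qquad(J\to\infty), \tag{14}$$
uniformly in $q,q'$ and $I$.

The starting point is a consequence of (8). Let $\gamma'=\min(\gamma_1,1/2)$. If $r\ne0$ is fixed, $J\le j\le2J$, and $Q$ is an interval of length $\delta J$ with $\delta\le1$, then
$$\sum_{q\in Q}\mathbb E|A_j^r(q)|^2\le C(\delta+1/J)^{\gamma'}. \tag{15}$$
If $rs=0$, then $S$ has at most one nonzero term, which is deterministic or tends to zero. So we assume $rs\neq0$. We also assume $q\ge1$ when $r=1$, since otherwise $S=0$, and likewise for $q'$ and $s$.

We first freeze the index $k$. Divide $I$ into at most $1+1/\delta$ intervals of length at most $\delta J$. Let $\hat k$ be the last point of the interval containing $k$. By (4) and its conjugate,
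$$\mathbb E|A_{\hat k}^r(q-k)-D_{k,\hat k}A_k^r(q-k)|^2\le\sum_{k\le j<\hat k}\mathbb E|\xi_j^r(q-k)|^2 .$$
By (3) and Parseval's identity,
$$\mathbb E|\xi_j^r(q-k)|^2\le\frac CJ\sum_\pm\mathbb E|A_j^{r\pm1}(q-k\mp j)|^2+e_{jk},\qquad\sum_ke_{jk}\le\frac C{J^2}.$$

Sum over $k$ and then over $j$. The terms with $r\pm1\ne0$ give $O(\delta^{\gamma'})+o(1)$, by (15). For $r=1$ the term $A^0_j(q-k+j)$ vanishes, since $q\geq 1$ and $j\ge k$. For $r=-1$ the term $A_j^0(q-k-j)$ requires $j+k=q$, which holds for at most $\delta J+1$ pairs. Finally $D_{k,\hat k}=1+O(\delta)$.

By (7) and the Cauchy–Schwarz inequality, replacing $A_k$ by $A_{\hat k}$ thus changes $S$ by $O(\delta^{\gamma'/2})+o(1)$ in $L^1$. It remains to treat one frozen interval, and we rename its last point $J$. Along a subsequence its length divided by $J$ converges. By (15) we may then replace its indicator by a fixed smooth, compactly supported weight $f(k/J)=\int\hat f(x)e^{-ixk/J}dx$.

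With $h=x/J$,
$$\sum_ke^{-ikh}A_J^r(q-k)A_J^s(q'-k)^*=e^{-iqh}\int F(\theta)e^{-i(q-q')\theta}\frac{d\theta}{2\pi},\qquad F(\theta)=e^{irY_J(\theta+h)-isY_J(\theta)}.$$
By stationarity and dominated convergence in $x$, it suffices to prove, for fixed $x$, that
$$\int|\mathrm{Cov}(F(\theta),F(0))|\,d\theta\to0 . \tag{16}$$

The phases obey $Y_{k+1}=Y_k+\Upsilon(\alpha_ke^{ik\theta+iY_k})$. The increment is centered, and the right side is increasing in $Y_k$, because $\phi_k$ preserves the orientation of the circle. Also $k\theta+Y_k(\theta)$ increases with $\theta$. For $k_0=\lceil\varepsilon J\rceil$ it follows that $\mathbb E|Y_{k_0}(\theta+h)-Y_{k_0}(\theta)|\le2k_0|h|$.

Restart the recursion for the angle $\theta+h$ at step $k_0$, from the value $Y_{k_0}(\theta)$. The difference between the two solutions is a martingale of constant sign, so its $L^1$ norm is conserved. Up to an error $O(\varepsilon)$ in $L^1$, therefore,
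$$F(\theta)=e^{i(r-s)Y_{k_0}(\theta)}H_\theta .$$
Here $H_\theta$ is a bounded function, the same for all $\theta$, of the variables $g_k^\theta=g_ke^{ik\theta+iY_{k_0}(\theta)}$, $k_0\le k<J$. It is independent of $\mathcal F_{k_0}$, and its law does not depend on $\theta$.

For fixed $\theta\ne0$ and given $\mathcal F_{k_0}$, the variables $H_\theta$ and $H_0$ are asymptotically independent. To see this, note that $H_\theta$ is a Lipschitz function of the final values of two phases $y_k$. They are indexed by $\nu=0,1$ and start from zero. Their increments are $2\,\mathrm{Im}(g_k^\theta e^{i\nu kh+iy_k})/\sqrt{bk}$, plus martingale differences of norm $O(1/k)$.

Drop the latter, divide $[k_0,J)$ into $M$ nearly equal parts, and freeze $y_k$ in the exponent at the start of each part. The mean square error $E_k$ satisfies
$$E_{k+1}\le E_k+\frac{C_\varepsilon}J\Big(E_k+\frac1M+\frac1J\Big),$$
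so it stays below $C_\varepsilon(1/M+1/J)$.

The frozen solution is a fixed continuous function of the $2M$ sums $\sum_k g_k^\theta e^{i\nu kh}/\sqrt{bk}$, taken over the parts. Given $\mathcal F_{k_0}$, these sums and those for $\theta=0$ are jointly circular Gaussian with bounded variances. By summation by parts, the cross-covariances are $O(1/J)$, uniformly in $Y_{k_0}$. Letting $J\to\infty$ and then $M\to\infty$ gives the asserted independence.

We have found that
$$\mathbb EF(\theta)F(0)^*=|\mathbb EH_0|^2\;\mathbb Ee^{i(r-s)(Y_{k_0}(\theta)-Y_{k_0}(0))}+O(\varepsilon)+o(1).$$
If $r=s$, the main term is $|\mathbb EF|^2+O(\varepsilon)$. If $r\ne s$, then $\mathbb EF=0$ by symmetry. In that case the last expectation has mean square in $\theta$ equal to $\sum_q(\mathbb E|A_{k_0}^{r-s}(q)|^2)^2$, which tends to zero by (8). Since $\varepsilon$ is arbitrary, (16) and (14) follow.

## V. Asymptotic Independence of the Traces

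We now prove (B) for times $n_i\le\Lambda N$. Passing to a subsequence, we may assume that each time is constant or tends to infinity. For constant $n$, equations (1) and (12) give $t_n/n\to s_\infty(n)$ in $L^2$. It thus suffices to show that the other $T_{n_i}$ become independent Gaussians conditionally on $\mathcal F_{J_0}$, for some $J_0=J_0(N)\to\infty$.

Let $n\to\infty$ be one of these times. By (13) and (A), restricting (2) to $l\le L$ changes $T_n$ by $O(L^{-1/2})$ in $L^2$. For $l\le L$ put $q=n-lN$ and $k_0=\max(\lceil\eta|q|\rceil,J_0)$, where $\eta>0$ is small. If $J_0\to\infty$ slowly enough, then
$$\mathbb E|D_{k_0,N}Z_{k_0}^l(q)|^2\le\big(C\eta^c+o(1)\big)\frac{K_N(n)}{n^2},\qquad\sum_{k_0\le k<N}\frac{(k/N)^{\gamma_l}}{k^2}\le C_\eta\frac{K_N(n)}{n^2}. \tag{17}$$

For $l=0$ this follows from (11) and $K_N(n)\ge cn$. For $l\ge1$, (A) gives $V_N^l(q)\le CK_N(n)/n^2$, which implies the second bound. The first expression is at most a constant times the part $k\le k_0$ of the sum $V_N^l(q)$. The terms $k\le\eta|q|$ make up a fraction $O(\eta^{\gamma_l})$ of that sum. Any fixed number of initial terms makes up a vanishing fraction, provided that $|q|\to\infty$ or $\gamma_l\ge1$. This is the only place where nonresonance is used.

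We now iterate (9) from $k_0$ to $N$. By (17), the errors $e_k$ contribute $o(1)$ to $T_n$. For fixed complex $\lambda_i$ we obtain, in $L^2$,
$$\mathrm{Re}\sum_i\lambda_i^*T_{n_i}=\mathcal M+O(L^{-1/2})+O_L(\eta^{c/2})+o(1),\qquad\mathcal M=\mathrm{Re}\sum_{J_0\le k<N}g_ky_k . \tag{18}$$
The coefficient $y_k$ is $\mathcal F_k$-measurable. It is a sum of a fixed number of terms $v_kA_k^r(q'-k)$, with $(r,q')=(1+l,q)$ or $(1-l,-q)$.

Each weight $v_k$ is a constant times $nK_N(n)^{-1/2}D_{k+1,N}k^{-1/2}$ for $k\ge k_0$, and zero before. Let $v_{(J)}$ be its maximum modulus plus its total variation on the dyadic block $[J,2J)$. Then (17) gives $\sum_Jv_{(J)}^2\le C_\eta$.

Put $\mathcal Q=\sum_k|y_k|^2$. Summation by parts in each block, together with (14), gives
$$\mathbb E|\mathcal Q-\mathbb E\mathcal Q|\le o(1)\sum_{v,v'}\sum_Jv_{(J)}v'_{(J)}\to0 .$$
Set $y_k=0$ from the first step at which the partial sum of $\mathcal Q$ exceeds $\mathbb E\mathcal Q+1$. This changes $\mathcal M$ with vanishing probability. The modified variable $e^{i\mathcal M+\mathcal Q/4}$ is bounded. Its conditional mean given $\mathcal F_{J_0}$ is one, because the $g_k$ are Gaussian. Therefore
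$$\mathbb E[e^{i\mathcal M}|\mathcal F_{J_0}]-e^{-\mathbb E\mathcal Q/4}\to0\quad\text{in }L^1 .$$

We have $\mathbb E\mathcal Q=2\mathbb E\mathcal M^2$. By rotation invariance, the left side of (18) has second moment $\frac12\sum_i|\lambda_i|^2$. Let $N\to\infty$, then $\eta\to0$, then $L\to\infty$. The conditional characteristic function tends to $\exp(-\sum_i|\lambda_i|^2/4)$, as required.

## VI. Resonances for β > 4

Fix $q$ and $l\geq1$, with $\gamma=\gamma_l<1$. Then $l<b$, and the Chu–Vandermonde sum gives
$$d_k={}_2F_1(-l,l;1+bk;1)=\frac{\Gamma(1+bk)^2}{\Gamma(1+bk+l)\,\Gamma(1+bk-l)}>0 .$$
So $\kappa_l=\lim_N N^{\gamma/2}D_{1,N}$ exists and is positive. The estimates of Section III show that the other terms of (2) are negligible:
$$N^{\gamma/2-1}t_{lN+q}-N^{\gamma/2}A_N^l(q)\to0\quad\text{in }L^2 .$$

Inside the disc, $X(z)=\lim_kX_k(z)$ is Gaussian with covariance $-\frac4\beta\log|1-zz'^*|$. The chaos integral in (C) is, by definition,
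$$\zeta=\lim_{\rho\uparrow1}\,(1-\rho^2)^{-\gamma/2}\int e^{ilX(\rho e^{i\theta})-iq\theta}\frac{d\theta}{2\pi}.$$
This limit exists in $L^2$, because $|1-e^{i\theta}|^{-\gamma}$ is integrable. By martingale convergence, the limit law in (C) follows from the identity
$$\mathbb E[\zeta\,|\,\mathcal F_k]=\omega^{-l}A_k^l(q)/D_{1,k}. \tag{19}$$

To prove (19) we use two bounds, valid for $|w|,|w'|\le1$:
$$\mathbb E|\phi_j(w)-\phi_j(w')|\le|w-w'|,\qquad\mathbb E|\Upsilon(\alpha_jw)-\Upsilon(\alpha_jw')|\le Cj^{-1/2}|w-w'| .$$
The first follows from the Cauchy–Schwarz inequality, since the angular mean of $(1-|\alpha_j|^2)/|1-\alpha_jw|^2$ is at most one. The second follows from the power series of $\Upsilon$ and $\sum_{r\ge1}\mathbb E|\alpha_j|^{2r}=1/(bj-1)$.

Fix $k$ and let $z=\rho e^{i\theta}$. Define $w_k=B_k(e^{i\theta})$ and $w_{j+1}=z\phi_j(w_j)$. The first bound gives $\mathbb E|B_j(z)-w_j|\le k(1-\rho)\rho^{j-k}$. For $X'=\sum_{j\ge k}\Upsilon(\alpha_jw_j)$, the second bound then gives
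$$\mathbb E|X(z)-X_k(z)-X'|\le C_k(1-\rho)^{1/2}.$$

Since $|w_k|=1$, rotation invariance makes $X'$ independent of $\mathcal F_k$, with a law that depends only on $k$ and $\rho$. Thus, in $L^1$,
$$\mathbb E[e^{ilX(z)}|\mathcal F_k]=e^{ilX_k(z)}\,\mathbb Ee^{ilX'}+O\big((1-\rho)^{1/2}\big).$$
The error is $o((1-\rho)^{\gamma/2})$, because $\gamma<1$. The left side has mean $(1-\rho^2)^{\gamma/2}$, and $\mathbb Ee^{ilX_k(z)}\to D_{1,k}$. Hence $(1-\rho^2)^{-\gamma/2}\mathbb Ee^{ilX'}\to1/D_{1,k}$. Integration over $\theta$ gives (19).

It remains to show that the limit is not Gaussian. Junnila, Saksman and Webb [18] consider a field on an interval with covariance $-\gamma\log|x-y|$ plus a smooth function, where $\gamma<1$. They prove that its imaginary chaos, tested against a smooth compactly supported function, has absolute moments of order $2p$ at most $C^pp^{\gamma p}$. A partition of unity gives the same bound for $\zeta$.

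The variable $\omega^l\zeta$ is rotation invariant, and it is nonzero by (A). If it were Gaussian, its moments would be $c^p\,p!$, which violates the bound. This completes (C).

## VII. Late Times

Let $n/N\to\infty$. We first show that $K_N(n)/N\to1$, and then deduce the Gaussian law.

We need a bound on close pairs of eigenvalues. Let
$$\mathcal K_H(\theta)=\frac{\sin^2(H\theta/2)}{H^2\sin^2(\theta/2)}=\sum_{|m|<H}\frac{H-|m|}{H^2}e^{im\theta},\qquad\Pi_H=\mathbb E\sum_{j\ne k}\mathcal K_H(\theta_j-\theta_k).$$
We claim that $\Pi_H\le CN^2/H$ for $H\ge N$.

Let $P$ be the characteristic polynomial of the ensemble with $N-2$ points. The density of $(\theta_1,\theta_2)$ is $|z_1-z_2|^\beta\,\mathbb E|P(z_1)P(z_2)|^\beta$ times a ratio of normalization constants. By the Selberg and Morris integrals [19], this ratio is $O(N^{-\beta})$ and $\mathbb E|P(1)|^{2\beta}=O(N^{2\beta})$. So the density is at most $C(N|z_1-z_2|)^\beta$.

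Pairs at distance $O(1/N)$ therefore contribute $O(N^2/H)$. The same bound shows that the number of points in an arc of length $2\pi/N$ has bounded second moment. Summing over pairs of such arcs, the remaining pairs contribute $O(N^3/H^2)$. This proves the claim.

Times $n\ge N^4$ are elementary. Given the other points, the density of $\theta_1$ is proportional to the $\beta$th power of the modulus of a polynomial of degree $N-1$. It is unimodal between consecutive zeros, and it is $O(N)$ by Bernstein's inequality. Its total variation is thus $O(N^2)$. Hence $|\mathbb Ez_1^nz_2^{-n}|\le CN^2/n$, and $K_N(n)=N+O(1)$.

For $n\le N^4$ we study
$$G_k(l)=\sum_mu_k(l,m)e^{im\theta}=\mathbb E\,\big(B_k(e^{i\theta})/B_k(1)\big)^l,\qquad0<\theta\le\pi .$$
We prove two estimates, for all $l$ above a constant. With some constant $a$, and for every fixed $p$ and large $N$,
$$|G_k(l)|\le Cl^a(k\theta)^{-2}, \tag{20}$$
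$$|G_N(l)|\le C\exp\big(-c\,l^{4/5}\min(1,N\theta)^2\big)+C_pl^{-p}\qquad(l\le2N^4). \tag{21}$$

*Decay in the angle.* We have $G_{k+1}(l)=e^{il\theta}\sum_rP_k(l,r)G_k(r)$. Suppose that $|G_k(l)|\le Cl^a(k\theta)^{-s}$ for all large $l$, where $s=0$ or $1$. This is trivial for $s=0$. Below, the exponent $a$ may grow from line to line. With $\lambda=l^2/b$, (3) gives
$$e^{-il\theta}G_{k+1}(l)=\Big(1-\frac{2\lambda}k\Big)G_k(l)+\frac\lambda k\sum_\pm G_k(l\pm1)+O\big(l^ak^{-2}(k\theta)^{-s}\big).$$
Likewise $G_{k+1}(l\pm1)=e^{i(l\pm1)\theta}G_k(l\pm1)+O(l^ak^{-1}(k\theta)^{-s})$. The corrected quantity
$$\hat G_k=G_k(l)-\frac\lambda k\sum_\pm\frac{G_k(l\pm1)}{e^{\pm i\theta}-1}$$
therefore satisfies
$$e^{-il\theta}\hat G_{k+1}=(1-2\lambda/k)\hat G_k+O\big(l^ak^{-1}(k\theta)^{-s-1}\big).$$
Take $l$ so large that $2\lambda\ge3$, and iterate from $k=\lceil2\lambda\rceil$. This gives $|\hat G_k|\le Cl^a(k\theta)^{-s-1}$, and the same bound for $G_k(l)$. For smaller $k$ that bound is trivial. Two such steps prove (20).

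*Decay in $l$.* The ratio $w_k=B_k(e^{i\theta})/B_k(1)$ obeys $w_{k+1}=e^{i\theta}\phi_k(w_k)/\phi_k(1)$, with $\alpha_k$ replaced by $\alpha_kB_k(1)$. These rotated variables have the same joint law as the $\alpha_k$.

Pass to the coordinate $x=i(1+w)/(1-w)$. The map $\phi_k/\phi_k(1)$ becomes $x\mapsto(x-a_k)/\sigma_k$, where $a_k+i\sigma_k$ is the image of $\alpha_k^*$. The density of this point is proportional to
$$\sigma^{bk-1}\big((1+\sigma)^2+a^2\big)^{-bk-1}.$$

Let $M=\lfloor Nl^{-1/15}\rfloor$, so that $2\le M\le N/2$. As a function of each $a_k$, $w_N$ is analytic in the lower half-plane and bounded there by one. In the last $M$ steps we may thus shift the integration over $a_k$ to $a_k-i/N$. Each shift multiplies the modulus of the density by at most $(1-N^{-2})^{-bN-1}$. Hence $|G_N(l)|\le C\,\mathbb E|\tilde w|^l$, where $\tilde w$ is the end point of the shifted recursion.

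Write $x=v_1/v_2$. A shifted step first applies the matrix
$$\mathsf A_k=\begin{pmatrix}\sigma_k^{-1/2}&-a_k\sigma_k^{-1/2}\\0&\sigma_k^{1/2}\end{pmatrix}\begin{pmatrix}1&i/N\\0&1\end{pmatrix}$$
to $v$, and then a rotation $\mathsf R$ through $\theta/2$. The step increases $\mathrm{Im}(v_1v_2^*)$ by $|v_2|^2/N$. Denote the successive vectors by $v^{(0)},\dots,v^{(M)}$, where $v^{(0)}$ is real. Then
$$1-|\tilde w|^2\ge\frac2N\sum_{j<M}\frac{|v_2^{(j)}|^2}{|v^{(M)}|^2}. \tag{22}$$

Put $\ell=\min(1,M\theta)$, $\mathsf L=\mathrm{diag}(\ell,1)$ and $\mathsf u_j=\mathsf L\mathsf R^{-j}v^{(j)}$. The matrices $\mathsf L\mathsf R^{\pm j}\mathsf L^{-1}$ are bounded for $j\le M$. Conjugation by $\mathsf L$ does not enlarge the entries of an upper triangular matrix. So $\mathsf u_{j+1}=(1+\mathsf E_j)\mathsf u_j$, with independent matrices $\mathsf E_j$ of mean $O(1/N)$ and $L^p$ norm $O(N^{-1/2})$.

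Fix a small $\varepsilon$. By Burkholder's inequality for the stopped process, $\max_j|\mathsf u_j-\mathsf u_0|\le\varepsilon|\mathsf u_0|$ outside an event of probability $O((M/N)^{p/2})$. Off that event, $v_2^{(j)}$ equals the product of $\mathsf u_0$ with the row vector $(\pm\ell^{-1}\sin\frac{j\theta}2,\ \cos\frac{j\theta}2)$, up to $O(\varepsilon|\mathsf u_0|)$.

The Gram matrix of these $M$ row vectors has trace at most $2M$. Its determinant is $M^2(1-\mathcal K_M(\theta))/4\ell^2\ge cM^2$. Thus $\sum_j|v_2^{(j)}|^2\ge cM|\mathsf u_0|^2$, while $|v^{(M)}|\le2|\mathsf u_0|/\ell$. By (22),
$$1-|\tilde w|^2\ge c\,(M/N)^3\min(1,N\theta)^2 .$$
Since $p$ is arbitrary, (21) follows.

*The plateau.* Put $U(n)=\mathbb E|\tilde t_n|^2=\sum_{l\le n}u_N(l,n)$. Let $H=RN$ with $R$ a fixed integer. We compare $U(n)$ with the average of $U(n+m)$ under the weights $(H-|m|)/H^2$.

Each of the terms $l\le L$ is $o(1/N)$, by (8). Each term $L<l\le2N^4$ contributes to the difference at most
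$$\frac1\pi\int_0^\pi|G_N(l)|\,\big(1-\mathcal K_H(\theta)\big)\,d\theta\le\frac{CR^2}{N\,l^{6/5}}.$$
For $\theta\le1/N$ we used (21) and $1-\mathcal K_H\le H^2\theta^2$. For $\theta\ge1/N$ we used $|G_N(l)|\le Cl^{-2}(N\theta)^{-3/2}$, a weighted geometric mean of (20) and (21).

Since $L$ is arbitrary, the difference is $o(1/N)$. By (12), $K_N(n)$ differs from its own average by $o(N)$. That average differs from $N$ by at most $\Pi_H\le CN/R$. Letting $R\to\infty$ gives $K_N(n)/N\to1$, which completes (A).

*The Gaussian law.* We use integration by parts, as in Stein's method. Let $\mathcal D=\sum_jz_j^{-n}\partial_{\theta_j}$. For smooth $f$ we have $\mathbb E\,\mathcal Df=in\,\mathbb E\,\mathcal Sf$, where
$$\mathcal S=t_n+\frac{ib}n\sum_{j<k}(z_j^{-n}-z_k^{-n})\cot\frac{\theta_j-\theta_k}2 .$$
The choices $f=t_n^*$ and $f=\mathcal S^*$ give $\mathbb E\,\mathcal St_n^*=N$ and $\mathbb E|\mathcal S|^2=N+b\Pi_n$. Therefore
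$$\mathbb E|\mathcal S-t_n|^2=K_N(n)-N+b\Pi_n=o(N).$$

Now let $n=n_d$ be the largest time in (B), and take $f=\exp(i\,\mathrm{Re}\sum_i\lambda_i^*T_{n_i})$. We have $\mathcal Dt_m=-imt_{n+m}$ and $\mathcal Dt_m^*=imt_{n-m}$. By (A), $\max_{m\ge1}K_N(m)=o(N^2)$ and $K_N(m)\ge c\min(m,N)$. So in $\mathbb E\,\mathcal Df/(n\sqrt N)$ only the term with $t_0=N$ survives. We obtain
$$\mathbb E\,T_nf=\tfrac i2\lambda_d\,\mathbb Ef+o(1),$$
locally uniformly in $\lambda$.

This relation and its complex conjugate are the differential equations of the Gaussian characteristic function in $\lambda_d$. They integrate to
$$\mathbb Ef=e^{-|\lambda_d|^2/4}\,\mathbb Ef\big|_{\lambda_d=0}+o(1).$$
Along a subsequence we can remove in this way, one after another, all times with $n_i/N\to\infty$. The remaining times are covered by Section V. This completes (B).

## VIII. Ergodicity of the Form Factor

Fix $M$ and $\varepsilon>0$, and put $f_n=\min(|T_n|^2,M)$. Let $\mathcal R_Q$ be the set of times $lN+q$ with $l\ge1$, $\gamma_l<1$ and $|q|\le Q$. Its size is $O(Q)$, independently of $N$.

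There is a $Q$ such that, for all large $N$ and all distinct $n,n'\notin\mathcal R_Q$,
$$|\mathbb Ef_n-(1-e^{-M})|\le\varepsilon,\qquad|\mathrm{Cov}(f_n,f_{n'})|\le\varepsilon .$$
Otherwise we could choose nonresonant sequences contradicting (B).

Since $\mathbb E|T_n|^2=1$, the nonnegative remainder $|T_n|^2-f_n$ has mean at most $e^{-M}+\varepsilon$ at these times. For every finite $W$ it follows that
$$\mathbb E\,\big|\langle|T_n|^2\rangle_W-1\big|\le\frac{2|\mathcal R_Q|}{|W|}+2(e^{-M}+\varepsilon)+\Big(\frac{M^2}{|W|}+\varepsilon\Big)^{1/2}.$$
We let $N$ and $|W|$ tend to infinity, then $\varepsilon\to0$ and $M\to\infty$. This gives the first assertion of (D).

For $W\subset[1,\Lambda N]$ all moments of the average are bounded, by (A), so its variance tends to zero too. For $\Delta n$ nonresonant times in that range, (A) and (B) show that the average converges, with all its moments, to the mean of $\Delta n$ independent unit exponentials. The limiting variance is $1/\Delta n$. This proves (D) for every circular $\beta$ ensemble.
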